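\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\gap}{gap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Sharp Nullstellens\"atze over structured grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite grid, every monomial and every multiplicity, we find the exact degree at which the Combinatorial Nullstellensatz ceases to hold. This gives the optimal form of Nica's structured Nullstellensatz, and of its extensions by Aichinger, Schmitt and Zhan. We then exempt one grid point. The critical degree is now governed by the compositional inverses of the polynomials defining the grid. We determine it for every grid $A^n$ of large enough dimension, over any field, and for $\F_q^n$ in all dimensions.
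\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a field, and let $A_1\times\dots\times A_n\subseteq F^n$ be a finite grid. Suppose that $f\in F[X_1,\dots,X_n]$ \emph{contains} the monomial $X^k=X_1^{k_1}\cdots X_n^{k_n}$, meaning that its coefficient is non-zero. How large must the total degree of $f$ be, if
\begin{itemize}
\item[$\bullet$] $f$ vanishes on the grid?
\item[$\bullet$] $f$ has multiplicity at least $t$ at every grid point?
\item[$\bullet$] $f$ has multiplicity at least $t$ at every grid point but one?
\end{itemize}
The multiplicity of $f$ at $a$ is the least degree of a monomial in $f(a+X)$.

Alon's Combinatorial Nullstellensatz \cite{Al} addresses the first question: if $k_i<|A_i|$ for all $i$, then the degree must exceed $|k|=k_1+\dots+k_n$. Nica showed that structured grids force more. For a finite set $A\subseteq F$, put $\Pi_A(X)=\prod_{a\in A}(X-a)$. The set is \emph{$\lambda$-null} if the $\lambda$ coefficients of $\Pi_A$ following the leading one are zero, and its \emph{nullity} is the largest such $\lambda$.

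\begin{thm}[Nica {\cite[Thm.3.1]{N}}]\label{thm: nica}
Suppose that $A_1,\dots,A_n$ are $\lambda$-null, and that $f$ contains $X^k$, where $k_i<|A_i|$ for all $i$. If $\deg(f)\leq |k|+\lambda$, then $f$ does not vanish on the whole grid.
\end{thm}

The strongest extension known to us is due to Aichinger, Schmitt and Zhan \cite{ASZ}. They combine Theorem~\ref{thm: nica} with the conditions on monomials of Laso\'n \cite{L} and Schauz \cite{Sch}, and with the multiplicities of Ball and Serra \cite{BS}. Their criteria, like Nica's, are sufficient conditions, and they only use the first run of zero coefficients in $\Pi_A$. The exact answer depends on a different run. Put $g_k(A)=|A|-j$, where $j$ is the largest exponent not exceeding $k$ that appears in $\Pi_A$; if there is none, put $g_k(A)=\infty$.

\begin{thm}[Arbitrary grids]\label{thm: A}
Suppose that $f$ contains $X^k$, and that
\[\deg(f)<|k|+\min\{g_{k_1}(A_1),\dots,g_{k_n}(A_n)\}.\]
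Then $f$ does not vanish on the whole grid. For every grid and every $k$ for which the right-hand side is finite, some polynomial of exactly that degree contains $X^k$ and vanishes on the grid.
\end{thm}

This is the case $t=1$ of Theorem~\ref{thm: SCN}, which settles the first two questions. Theorem~\ref{thm: SCT} goes on to identify exactly which other monomials $f$ may contain. Both proofs are elementary.

The third question lies deeper. Let the exempt point be the origin, and consider first the monomial $1$. Thus, let $\delta(t)$ be the least degree of a polynomial with $f(0)\neq 0$ and with multiplicity at least $t$ at all the other grid points. Alon and F\"uredi \cite{AF} found $\delta(1)$. Ball and Serra \cite[Thm.4.1]{BS}, extending work of Bruen \cite{Br} over $\F_q^n$, proved that
\begin{align}\label{eq: BS}
\delta(t)\geq \sum_i (|A_i|-1)+(t-1)\big(\max_i |A_i|-1\big).
\end{align}
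Sauermann and Wigderson \cite{SW} showed that $\delta(t)=n+2t-3$ for $\{0,1\}^n\subseteq\R^n$, when $t\geq 2$ and $n\geq 2t-3$. In the range $n\geq t-1$, Huang, Wang and Wang \cite{HWW} recently found $\delta(t)$ for the real grids $\{0,1,\dots,m\}^n$, and Menezes \cite{M} found it for $\{0,1\}^n$ over any field. Menezes raises the problems of larger grids in positive characteristic, and of smaller dimensions.

The next four results are consequences of Theorem~\ref{thm: P}, which applies to arbitrary grids. The first one contains the three formulas just mentioned.

\begin{thm}[Power grids]\label{thm: power}
Let $A\subseteq F$ contain $0$ and have $m\geq 2$ elements. Let $S$ be the set of exponents appearing in the compositional inverse of $\Pi_A$. If $n\geq |S\cap[1,t-1]|$, then the grid $A^n$ has
\[\delta(t)=n(m-1)+m(t-1)-\rho,\]
where $\rho$ is the least number of elements of $S$, repetitions allowed, with sum $t-1$.
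\end{thm}

\begin{thm}[Finite field grids]\label{thm: Fq0}
Let $n,t\geq 1$ be arbitrary, and write $t-1=\alpha q^{n-1}+\beta$ with $0\leq \beta<q^{n-1}$. Then the grid $\F_q^n$ has
\[\delta(t)=n(q-1)+q(t-1)-\alpha-s_q(\beta),\]
where $s_q$ is the sum of digits in base $q$.
\end{thm}

\begin{thm}[Boolean grids]\label{thm: cube}
In characteristic $0$, the grid $\{0,1\}^n$ has $\delta(t)=n+2t-4$ whenever $n+2\leq t\leq \binom{n+1}{2}+2$.
\end{thm}

\begin{thm}[Null grids]\label{thm: null}
Let $t\geq 2$. Suppose that the largest side size is at least $2$, and that at least two sides have this size. Then equality holds in \eqref{eq: BS} if and only if, for each largest side, the reciprocals of its non-zero elements form a set of nullity at least $t-2$.
\end{thm}

Other monomials are treated in Theorem~\ref{thm: PN}. We do not settle the third question in full: for a general grid in few variables, we only obtain upper and lower bounds. What remains open is described at the end of Section~\ref{sec: app}.

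\section{Gaps}
Throughout, $m_i=|A_i|\geq 1$ and $\Pi_i=\Pi_{A_i}(X_i)$. For $s\in\N^n$, where $0\in\N$, we write $\Pi^s=\prod_i\Pi_i^{s_i}$ and $\m\cdot s=\sum_i m_is_i$. The elementary and the complete symmetric polynomials are denoted by $e_r$ and $h_r$.

\begin{defn}
Let $P\in F[X]$ be monic, and let $k\in\N$. We put $\gap_k(P)=\deg(P)-j$, where $j$ is the largest exponent not exceeding $k$ that appears in $P$. If there is no such exponent, then $\gap_k(P)=\infty$.
\end{defn}

Thus $g_k(A)=\gap_k(\Pi_A)$, and $\gap_k(P)=0$ when $k\geq\deg(P)$. For $A\neq\{0\}$, the nullity of $A$ is $g_{|A|-1}(A)-1$. So the nullity records the smallest non-zero gap.

\begin{lem}\label{lem: gap}
If $A$ is $\lambda$-null and $k<s|A|$, then $\gap_k(\Pi_A^s)\geq\lambda+1$.
\end{lem}

\begin{proof}
We have $X^{-|A|}\Pi_A\equiv 1$ modulo $X^{-\lambda-1}$ in $F[X^{-1}]$, and this passes to the $s$-th power.
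\end{proof}

\begin{ex}\label{ex: mult}
A coset $A$ of a finite multiplicative subgroup has $\Pi_A=X^{|A|}-c$ with $c\neq 0$. Hence $\gap_k(\Pi_A^s)=s|A|$ for all $k<|A|$.
\end{ex}

\begin{ex}
Let $A$ be a coset of a finite additive subgroup, in characteristic $p$. By Ore \cite{Ore}, the positive exponents in $\Pi_A$ are powers of $p$. Hence $g_k(A)\geq |A|-p^{j}$ whenever $k<p^{j+1}\leq |A|$. The general bound coming from nullity is $(1-p^{-1})|A|$, which is only the case $p^{j+1}=|A|$.
\end{ex}

\begin{ex}\label{ex: tri}
Let $A\subseteq\C$ consist of the $m\geq 3$ distinct roots of $X^m+X^{m-1}+1$. The nullity is $0$, yet $g_k(A)=m$ for all $k\leq m-2$. Take the grid $A^n$ and $k=(m-2,\dots,m-2)$. As a condition on the total degree, Theorem~\ref{thm: nica} allows $\deg(f)\leq |k|$, and \cite[Thm.2.1]{ASZ} allows $\deg(f)\leq|k|+1$. Theorem~\ref{thm: A} allows $\deg(f)\leq |k|+m-1$.
\end{ex}

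\section{The sharp Combinatorial Nullstellensatz}
For $t\geq 1$ and $k\in\N^n$, put
\[\Delta_t(k)=|k|+\min_{|s|=t}\ \sum_{i=1}^n\gap_{k_i}(\Pi_i^{s_i}).\]

\begin{thm}\label{thm: SCN}
If $f$ contains $X^k$ and $\deg(f)<\Delta_t(k)$, then $f$ has multiplicity less than $t$ at some grid point. If $\Delta_t(k)$ is finite, then some polynomial of degree $\Delta_t(k)$ contains $X^k$ and has multiplicity at least $t$ at every grid point.
\end{thm}

Call $X^k$ \emph{standard} if $\sum_i\lfloor k_i/m_i\rfloor<t$. In that case, each $s$ with $|s|=t$ has an index with $k_i<s_im_i$. So, over a $\lambda$-null grid, Lemma~\ref{lem: gap} gives $\Delta_t(k)>|k|+\lambda$. This recovers Theorem~\ref{thm: nica}, as well as its multiplicity version \cite[Cor.2.3]{ASZ}. The gain can be large: for the sides of Example~\ref{ex: mult} and $k_i<m_i$, we get $\Delta_t(k)=|k|+t\min_i m_i$.

The proof refines Nica's argument. It rests on the following form of \cite[Thm.1.1]{Al} and \cite[Thm.3.1]{BS}. A polynomial is \emph{reduced} if its degree in each $X_i$ is less than $m_i$.

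\begin{lem}\label{lem: exp}
Every polynomial has a unique expansion $f=\sum_s R_s\Pi^s$ with reduced $R_s$, and $\deg(f)=\max_s(\deg(R_s)+\m\cdot s)$. Put
\[f^\flat=\sum_{|s|<t}R_s\Pi^s.\]
Then $f$ has multiplicity at least $t$ at every grid point if and only if $f^\flat=0$.
\end{lem}

\begin{proof}
For reduced $X^b$, the product $X^b\Pi^s$ is $\prod_iX_i^{b_i+m_is_i}$ plus a combination of proper divisors of this monomial. Every monomial arises from exactly one pair $(b,s)$. This gives the expansion and the degree formula.

Let $f\neq0$, and let $w$ be the least $|s|$ with $R_s\neq0$. Then $f$ has multiplicity at least $w$ at every grid point $a$, and the part of degree $w$ in $f(a+X)$ is
\[\sum_{|s|=w}R_s(a)\prod_i\big(\Pi_{A_i}'(a_i)X_i\big)^{s_i}.\]
This is non-zero for some $a$, since $\Pi_{A_i}'(a_i)\neq0$ and a non-zero reduced polynomial cannot vanish on the grid. So the least multiplicity over the grid is $w$.
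\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: SCN}]
Suppose that $f$ contains $X^k$ and has multiplicity at least $t$ throughout the grid. By Lemma~\ref{lem: exp}, $f$ is a linear combination of products $X^b\Pi^s$ with $|s|=t$ and $b\in\N^n$, each of degree at most $\deg(f)$. One of them contains $X^k$. This means that, for each $i$, the exponent $k_i-b_i$ appears in $\Pi_i^{s_i}$. Therefore
\[\deg(f)\geq |b|+\m\cdot s=|k|+\sum_i\big(m_is_i-(k_i-b_i)\big)\geq\Delta_t(k).\]
Conversely, take $s$ attaining the minimum. Choose $b$ so that $k_i-b_i$ is the largest exponent not exceeding $k_i$ in $\Pi_i^{s_i}$. Then $X^b\Pi^s$ is as required.
\end{proof}

\begin{rem}
For $t=1$, one may also remove a subgrid $D_1\times\dots\times D_n$, as in \cite[Cor.2.5]{ASZ}. Put $Q_i=\Pi_{A_i\setminus D_i}(X_i)$. The least degree of a polynomial that contains $X^k$ and vanishes on the remaining points is
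\[\min\Big\{\Delta_1(k),\ |k|+\sum_i\gap_{k_i}(Q_i)\Big\}.\]
Indeed, for such an $f$, setting $X_i=a\in A_i\setminus D_i$ in $f^\flat$ gives a reduced polynomial that vanishes on a grid. So $f^\flat$ is divisible by $Q_1\cdots Q_n$. Now $X^k$ appears in $f-f^\flat$ or in $f^\flat$, and the preceding proof applies to either one.
\end{rem}

\section{The sharp coefficient theorem}
We now replace the bound on the degree by a condition on individual monomials. As in \cite{Sch, Ro, ASZ}, the idea is to see which monomials can affect $X^k$ under division.

Let $P=\sum_jc_jX^j$ be monic of degree $D$. Let $h_r(P)$ be the value of $h_r$ on the roots of $P$, listed with multiplicity; it is $0$ for $r<0$. Put
\[\omega_P(\gamma,k)=\sum_{j>k}c_j\,h_{\gamma-k+j-D}(P).\]
This is the coefficient of $X^k$ in the remainder of $X^\gamma$ modulo $P$. Indeed, $X^\gamma/P=\sum_rh_r(P)X^{\gamma-D-r}$, and the remainder is $P$ times the part of this series with negative exponents.

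\begin{defn}
Let $X^k$ be standard. A monomial $X^\gamma\neq X^k$ \emph{interferes} with $X^k$ if
\[\Omega(\gamma,k):=\sum_{|s|<t}\ \prod_{i=1}^n\Big(\omega_{\Pi_i^{s_i+1}}(\gamma_i,k_i)-\omega_{\Pi_i^{s_i}}(\gamma_i,k_i)\Big)\neq0.\]
For $t=1$, this says that $\omega_{\Pi_i}(\gamma_i,k_i)\neq 0$ for every $i$.
\end{defn}

\begin{thm}\label{thm: SCT}
Let $X^k$ be standard.
\begin{itemize}
\item[(i)] If no monomial of $f$ interferes with $X^k$, then $X^k$ has the same coefficient in $f$ and in $f^\flat$. If this coefficient is non-zero, then $f$ has multiplicity less than $t$ at some grid point.
\item[(ii)] If $X^\gamma$ interferes with $X^k$, then some linear combination of $X^\gamma$ and standard monomials contains $X^k$ and has multiplicity at least $t$ at every grid point.
\item[(iii)] The least degree of a monomial interfering with $X^k$ is $\Delta_t(k)$.
\end{itemize}
\end{thm}

\begin{proof}
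In the expansion of $X_i^{\gamma_i}$, the term of index $s_i$ is the difference of the remainders modulo $\Pi_i^{s_i+1}$ and modulo $\Pi_i^{s_i}$. Multiplying over $i$, we see that $\Omega(\gamma,k)$ is the coefficient of $X^k$ in $(X^\gamma)^\flat$. By the triangularity in the proof of Lemma~\ref{lem: exp}, the map $f\mapsto f^\flat$ is a projection onto the span of the standard monomials. In particular $\Omega(k,k)=1$, and (i) follows by linearity. For (ii), take $X^\gamma-(X^\gamma)^\flat$. This polynomial has degree at most $|\gamma|$, so $|\gamma|\geq\Delta_t(k)$ by Theorem~\ref{thm: SCN}. On the other hand, by (i), the extremal polynomial of that theorem contains an interfering monomial. This proves (iii).
\end{proof}

The criteria of \cite[Thm.3.2(ii)]{Sch} and \cite[Thms.2.1, 2.2]{ASZ} specify a set of monomials that may accompany $X^k$, and this set includes all the other standard monomials. By (ii), no valid criterion of this kind can admit an interfering monomial. So (i) contains them all, and it cannot be extended.

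\begin{cor}
Write $\Pi_{A_i}=\sum_jc_{i,j}X^j$. If $k_i<m_i$ for all $i$, and $\deg(f)<|k|+\min_ig_{k_i}(A_i)$, then the coefficient of $X^k$ in $f$ is
\[\sum_{a\in A_1\times\dots\times A_n}f(a)\prod_{i=1}^n\frac{\sum_{j>k_i}c_{i,j}\,a_i^{j-k_i-1}}{\Pi_{A_i}'(a_i)}.\]
\end{cor}

\begin{proof}
For $t=1$, the polynomial $f^\flat$ is the Lagrange interpolant of $f$ on the grid, and the displayed sum is its coefficient at $X^k$. Apply (i) and (iii).
\end{proof}

The case $k_i=m_i-1$ is Nica's Complete Coefficient Theorem \cite[Thm.6.2]{N}, itself an extension of the coefficient formula of \cite{Sch, L, KP}.

\section{The spectrum}
From now on, every side contains $0$. If $|k|<t$, then Theorem~\ref{thm: SCN} holds for a trivial reason: the origin is a point of multiplicity less than $t$. To find a second such point, we need another measure of structure. The \emph{order} of a non-zero power series is the least degree of its terms.

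\begin{defn}
Let $0\in A$. As $\Pi_A$ has order $1$, it has a compositional inverse $x_A(u)\in uF[[u]]$. The \emph{spectrum} $S(A)$ is the set of exponents appearing in $x_A$.
\end{defn}

Let $A^{-1}$ denote the set of reciprocals of the non-zero elements of $A$. Then $\Pi_A=cX\prod_{b\in A^{-1}}(1-bX)$ for some $c\neq0$.

\begin{lem}\label{lem: second}
Let $|A|\geq2$, and let $\lambda$ be the nullity of $A^{-1}$. The two smallest elements of $S(A)$ are $1$ and $\lambda+2$.
\end{lem}

\begin{proof}
We have $\Pi_A/c=X+\beta X^{\lambda+2}+\cdots$, where $\beta=\pm e_{\lambda+1}(A^{-1})\neq0$. Hence $x_A=u/c-\beta(u/c)^{\lambda+2}+\cdots$.
\end{proof}

\begin{ex}\label{ex: Fq}
For $A=\F_q$, we have $x_A=-(u+u^q+u^{q^2}+\cdots)$. So the spectrum consists of the powers of $q$.
\end{ex}

\begin{ex}\label{ex: roots}
In characteristic $0$, let $\mu_m\subseteq F$ be a multiplicative subgroup of order $m\geq2$, and let $A=\mu_m-1$. Then $x_A=(1+u)^{1/m}-1$, so the spectrum contains every positive integer.
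\end{ex}

\begin{ex}\label{ex: real}
Let $A\subseteq\R$ with $|A|\geq 2$. By Lagrange inversion, the coefficient of $u^e$ in $x_A$ is $e^{-1}c^{-e}$ times the coefficient of $X^{e-1}$ in $\prod_b(1-bX)^{-e}$. The latter is the value of $h_{e-1}$ on the elements of $A^{-1}$, each repeated $e$ times. If $A\subseteq[0,\infty)$, then the spectrum contains every positive integer. In general it contains every odd one, by Hunter's theorem \cite{H} that complete symmetric polynomials of even degree are positive at non-zero real vectors. If $A=-A$, then $x_A$ is odd, and there are no other exponents.
\end{ex}

We now pass from sets to grids. Put $M=\max_im_i$, and assume that $M\geq2$. A side is \emph{long} if it has $M$ elements. Let $L$ be the set of indices of the long sides, and put
\[S=\bigcup_{i\in L}S(A_i).\]
Let $\nu(e)$ be the largest number of long sides that can be matched with distinct integers in $[1,e]$, each side with an element of its own spectrum. Put
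\[E=\{e\geq1:\nu(e)>\nu(e-1)\}.\]
Then $1\in E\subseteq S$. The grid is \emph{saturated up to $r$} if $E\cap[1,r]=S\cap[1,r]$. When the long sides have a common spectrum, $E$ consists of its $|L|$ smallest elements. For $T=S$ or $T=E$, let $\rho_T(r)$ be the least number of elements of $T$, repetitions allowed, with sum $r$; thus $\rho_T(0)=0$. For $\{0,1\}^n$, the quantity $\rho_S$ is the Catalan length of \cite{M}.

Take indeterminates $u_1,\dots,u_n$ and $\tau$. Write $x_i=x_{A_i}(u_i)$ and $x^j=\prod_ix_i^{j_i}$. Over the field $K=F(u_i:i\in L)$, consider the series
\[\xi_i=x_{A_i}(\tau u_i)\in K[[\tau]],\qquad i\in L.\]
Let $V_\rho$ be the $K$-span of the monomials $\xi^j$ with $|j|\leq\rho$. Let $\kappa(r)$ be the least $\rho$ such that $V_\rho$ contains a series of order exactly $r$ in $\tau$. In geometric terms, we are looking at orders of vanishing along a generic curve through the grid, given by $\Pi_i=\tau u_i$ for $i\in L$.

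\begin{lem}\label{lem: curve}
We have $\kappa(r)\leq\rho_E(r)$. If the grid is saturated up to $t-1$, and $r<t$, then $V_{\rho_S(r)}$ contains a series of the form $\tau^r+O(\tau^t)$.
\end{lem}

\begin{proof}
Form the matrix whose $(i,e)$ entry, for $i\in L$ and $e\geq1$, is the coefficient of $\tau^e$ in $\xi_i$. This entry is a scalar multiple of $u_i^e$, and it is non-zero exactly when $e\in S(A_i)$. In the expansion of a minor, different permutations give different monomials. So, as in Edmonds \cite{Ed}, the first $e$ columns have rank $\nu(e)$.

If $e\in E$, then column $e$ is independent of the earlier ones. Hence some $K$-linear combination of the $\xi_i$ has order $e$. Multiplying $\rho_E(r)$ such combinations, we get a series of order $r$.

If the grid is saturated up to $t-1$, then the non-zero columns among the first $t-1$ are independent. So, for each $e\in S\cap[1,t-1]$, some combination has the form $\tau^e+O(\tau^t)$. Again, we multiply.
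\end{proof}

\section{Punctured grids}
For $0\leq\ell<t$, let $\delta(t,\ell)$ be the least degree of a polynomial with multiplicity exactly $\ell$ at the origin, and at least $t$ at the other grid points. Put $N=\sum_i(m_i-1)$ and $r=t-1-\ell$. We define the \emph{saving} $\sigma(t,\ell)$ by
\[\delta(t,\ell)=N+\ell\min_im_i+rM-\sigma(t,\ell).\]
In this notation, \eqref{eq: BS} says that $\sigma(t,0)\leq r$.

\begin{thm}\label{thm: P}
For every grid, and all $t$ and $\ell$,
\[\rho_S(r)\leq\sigma(t,\ell)\leq\kappa(r)\leq\rho_E(r).\]
Moreover:
\begin{itemize}
\item[(i)] if the grid is saturated up to $r$, then $\sigma(t,\ell)=\rho_S(r)$;
\item[(ii)] if all sides have the same size and $\ell\geq\binom r2$, then $\sigma(t,\ell)=\kappa(r)$.
\end{itemize}
\end{thm}

Theorem~\ref{thm: power} is a special case of (i). The proof begins by describing all the polynomials in question. For $\{0,1\}^n$ and monomial $\psi$, the polynomials $G_\psi$ below are essentially the Catalan basis of Menezes \cite{M}. Lagrange inversion also appears in \cite{HWW}, where it serves to evaluate a top coefficient.

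\begin{lem}\label{lem: G}
There is a linear map $\psi\mapsto G_\psi\in F[X_1,\dots,X_n]$, defined for $\psi\in F[u_1,\dots,u_n]$ of degree less than $t$, with the following properties.
\begin{itemize}
\item[(a)] $G_\psi$ has multiplicity at least $t$ at every non-zero grid point, and it agrees with $\psi(\Pi_1,\dots,\Pi_n)\,\Pi_1'\cdots\Pi_n'$ in degrees less than $t$. In particular, for $\psi\neq0$, its multiplicity at the origin is the order of $\psi$.
\item[(b)] If $f$ has multiplicity at least $t$ at every non-zero grid point, then $f^\flat=G_\psi$ for some $\psi$.
\item[(c)] For $\psi\neq0$,
\[\deg(G_\psi)=N+\max\big\{\m\cdot s-|j|\ :\ |s|=t-1,\ j\in\N^n,\ \psi x^j\text{ contains }u^s\big\}.\]
\end{itemize}
\end{lem}

\begin{proof}
Write
\[\frac{\Pi_{A_i}(X)-\Pi_{A_i}(Y)}{X-Y}=\sum_{e=0}^{m_i-1}B_{i,e}(X)\,Y^e,\]
so that $B_{i,e}$ is monic of degree $m_i-1-e$. Call $j\in\N^n$ reduced if $j_i<m_i$ for all $i$, and put $B_j=\prod_iB_{i,j_i}(X_i)$ for such $j$. With $[u^s]$ denoting the coefficient of $u^s$, define
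\begin{align}\label{eq: G}
G_\psi=\sum_{|s|<t}\ \sum_{j\text{ reduced}}[u^s](\psi x^j)\cdot B_j\,\Pi^s.
\end{align}

(a) Fix a grid point $a$, and work in $F[[X_1-a_1,\dots,X_n-a_n]]$. Each $\Pi_i$ lies in the maximal ideal. So $y_i=x_{A_i}(\Pi_i)$ is defined, it lies in the maximal ideal, and $\Pi_{A_i}(y_i)=\Pi_i$. Dropping the restriction $|s|<t$ in \eqref{eq: G} adds terms of order at least $t$, and it turns the sum into
\[\psi(\Pi_1,\dots,\Pi_n)\,\Phi_1\cdots\Phi_n,\qquad \Phi_i=\sum_eB_{i,e}(X_i)\,y_i^e.\]
By construction, $(X_i-y_i)\Phi_i=0$. If $a_i\neq0$, then $X_i-y_i$ is a unit, so $\Phi_i=0$. If $a=0$, then $y_i=X_i$, so $\Phi_i=\Pi_i'$. The last claim holds since each $\Pi_i$ has order $1$ at the origin.

(b) By (a), the map taking $\psi$ to the part of $G_\psi$ of degree less than $t$ is injective. By comparing dimensions, it is onto the polynomials of degree less than $t$. So, for some $\psi$, the difference $f-G_\psi$ has multiplicity at least $t$ at the origin, and hence at all grid points. Lemma~\ref{lem: exp} gives $f^\flat=G_\psi^\flat$, and $G_\psi^\flat=G_\psi$ by \eqref{eq: G}.

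(c) Call a pair $(s,j)$ active if $|s|<t$ and $\psi x^j$ contains $u^s$, and call $\m\cdot s-|j|$ its value. There are finitely many active pairs. The products $B_j\Pi^s$ have distinct leading monomials, of degree $N-|j|+\m\cdot s$. So $\deg(G_\psi)-N$ is the largest value of an active pair with $j$ reduced.

Let $\varepsilon_i$ be the $i$-th unit vector, and let $(s,j)$ be active. If $j_i\geq m_i$, then the relation $\Pi_{A_i}(x_i)=u_i$ expresses $x_i^{m_i}$ through $u_i$ and lower powers of $x_i$. Hence either $(s-\varepsilon_i,j-m_i\varepsilon_i)$ is active, or $(s,j-e\varepsilon_i)$ is active for some $e\geq1$. This lowers $|j|$ without lowering the value. So allowing all $j\in\N^n$ does not change the maximum.

If $|s|<t-1$, then note that $u^{s+\varepsilon_1}$ appears in $u_1\psi x^j=\Pi_{A_1}(x_1)\psi x^j$. Hence $(s+\varepsilon_1,j+e\varepsilon_1)$ is active for some $e\leq m_1$, and its value is no smaller. So the maximum is attained with $|s|=t-1$.
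\end{proof}

\begin{lem}\label{lem: bounds}
Let $|d|<t$, and put $r=t-1-|d|$ and $D(d)=N+\m\cdot d+rM-\rho_S(r)$.
\begin{itemize}
\item[(a)] We have $\deg(G_{u^d})\leq D(d)$.
\item[(b)] If $\psi$ contains $u^d$ and has order $|d|$, then $\deg(G_\psi)\geq N+\m\cdot d+rM-\kappa(r)$.
\item[(c)] If $\psi$ contains $u^d$ and the grid is saturated up to $t-1$, then $\deg(G_\psi)\geq D(d)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $u^dx^j$ contains $u^s$, where $|s|=t-1$. Then $s=d+v$ with $|v|=r$, and each $v_i$ is a sum of $j_i$ elements of $S(A_i)$. For $i\notin L$, view $v_i$ instead as a sum of $v_i$ ones. This shows that
\[\rho_S(r)\leq\sum_{i\in L}j_i+\sum_{i\notin L}v_i\leq|j|+\sum_i(M-m_i)v_i=|j|+rM-\m\cdot v.\]
Hence $N+\m\cdot s-|j|\leq D(d)$, and Lemma~\ref{lem: G}(c) applies.

(b), (c) Split $u=(u',u'')$ and $d=(d',d'')$ into the coordinates inside and outside $L$. Let $\varphi(u')$ be the coefficient of $(u'')^{d''}$ in $\psi$; it contains $(u')^{d'}$. Suppose that some $g\in V_\rho$ satisfies
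\begin{align}\label{eq: test}
[\tau^{|d'|+r}]\big(\varphi(\tau u')\,g\big)\neq0.
\end{align}
By $K$-linearity, \eqref{eq: test} then holds for a monomial $g=\xi^j$, where $j$ is supported on $L$ and $|j|\leq\rho$. This means that $\varphi x^j$ contains some $(u')^{s'}$ with $|s'|=|d'|+r$. Then $\psi x^j$ contains $u^s$ for $s=(s',d'')$. We have $|s|=t-1$ and $\m\cdot s=\m\cdot d+rM$. So Lemma~\ref{lem: G}(c) gives
\[\deg(G_\psi)\geq N+\m\cdot d+rM-\rho.\]

In case (b), the series $\varphi(\tau u')$ has order $|d'|$ in $\tau$. So any $g\in V_{\kappa(r)}$ of order $r$ satisfies \eqref{eq: test}. In case (c), take $g=\tau^r+O(\tau^t)$ in $V_{\rho_S(r)}$, as in Lemma~\ref{lem: curve}. Since $|d'|+r<t$, the left-hand side of \eqref{eq: test} is the homogeneous part of $\varphi$ of degree $|d'|$, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: P}]
By Lemmas~\ref{lem: exp} and~\ref{lem: G}, $\delta(t,\ell)$ is the least degree of $G_\psi$ over all $\psi$ of order $\ell$. Take $\psi=u_i^\ell$ with $m_i$ minimal; then Lemma~\ref{lem: bounds}(a) gives $\sigma(t,\ell)\geq\rho_S(r)$. Lemma~\ref{lem: bounds}(b) gives $\sigma(t,\ell)\leq\kappa(r)$, and Lemma~\ref{lem: curve} gives $\kappa(r)\leq\rho_E(r)$. Under the hypothesis of (i), we have $\rho_E(r)=\rho_S(r)$.

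For (ii), we may assume that $r\geq1$. The space $V=V_{\kappa(r)-1}$ has no element of order $r$. Let $J$ be the set of orders less than $r$ that occur in $V$, and let $w\leq\binom r2$ be the sum of its elements. Modulo $\tau^{r+1}$, the space $V$ has dimension $|J|$, and it has a basis of monomials $\xi^j$. Form the matrix of their coefficients at $\tau^e$, for $e\in J\cup\{r\}$. The entries in column $e$ are forms of degree $e$ in $u$.

Let $C_e$ be the signed maximal minor that omits column $e$. It is a form of degree $w+r-e$. Also $C_r\neq0$, because an element of $V$ whose coefficients vanish on $J$ has order greater than $r$. By Cramer's rule,
\[\sum_eC_e\,[\tau^e]g=0\qquad\text{for all }g\in V.\]
Put $\psi=u_1^{\ell-w}\sum_eC_e$. This polynomial has order $\ell$ and degree less than $t$. For $|j|<\kappa(r)$, the part of degree $t-1$ in $\psi x^j$ is $u_1^{\ell-w}\sum_eC_e[\tau^e]\xi^j=0$. By Lemma~\ref{lem: G}(c), we get $\deg(G_\psi)\leq N+M(t-1)-\kappa(r)$, as desired.
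\end{proof}

The same lemmas give the punctured counterpart of Theorem~\ref{thm: SCN}, for all monomials.

\begin{thm}\label{thm: PN}
Let the grid be saturated up to $t-1$. The least degree of a polynomial that contains $X^k$, and has multiplicity at least $t$ at every non-zero grid point, is
\[\min\Big(\{\Delta_t(k)\}\cup\{D(d):|d|<t,\ G_{u^d}\text{ contains }X^k\}\Big).\]
If $|k|<t$, then this equals the least $D(d)$ for which $\Pi^d\,\Pi_1'\cdots\Pi_n'$ contains $X^k$.
\end{thm}

\begin{proof}
By parts (a) and (c) of Lemma~\ref{lem: bounds}, $\deg(G_{u^d})=D(d)$. So the minimum, if finite, is attained. Conversely, let $f$ be as in the statement, with $f^\flat=G_\psi$. If $f-f^\flat$ contains $X^k$, then $\deg(f)\geq\Delta_t(k)$. Otherwise $G_{u^d}$ contains $X^k$ for some $u^d$ appearing in $\psi$, and then $\deg(f)\geq\deg(G_\psi)\geq D(d)$. For $|k|<t$ we have $\Delta_t(k)=\infty$, and we use Lemma~\ref{lem: G}(a).
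\end{proof}

\section{Structured punctured grids}\label{sec: app}
We keep the notation $r=t-1-\ell$. We begin with the case of equality in the bound of Ball and Serra.

\begin{proof}[Proof of Theorem~\ref{thm: null}]
Here $r=t-1$, and equality in \eqref{eq: BS} means that $\sigma(t,0)=r$. By Lemma~\ref{lem: second}, the nullity condition says that $S\cap[1,r]=\{1\}$. If it holds, then $\rho_S(r)=\rho_E(r)=r$. If it fails, let $e\leq r$ be the second smallest element of $S$. Match $e$ with a long side, and $1$ with another long side. Then $\nu(e)=2>\nu(e-1)$. So $e\in E$, and $\sigma(t,0)\leq\rho_E(r)<r$.
\end{proof}

Over the reals, structure has very little effect on the saving.

\begin{cor}[Real grids]
Let $F=\R$ and $1\leq r\leq|L|$. Then $\sigma(t,\ell)\in\{1,2\}$. The value is $1$ if $r$ is odd, or if the long sides lie in $[0,\infty)$. The value is $2$ if $r$ is even and the long sides are symmetric about $0$.
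\end{cor}

\begin{proof}
If $e\leq|L|$ lies in the spectrum of every long side, then $e\in E$, because a matching into $[1,e-1]$ leaves some long side free. Now combine Example~\ref{ex: real} with Theorem~\ref{thm: P}, writing an even $r$ as $1+(r-1)$.
\end{proof}

Over finite fields, no hypothesis on the dimension is needed. The next result contains Theorem~\ref{thm: Fq0}. For $q=2$, it settles Menezes' problem of smaller dimensions in characteristic $2$.

\begin{thm}\label{thm: Fq}
Let $\F_q\subseteq F$, and write $r=\alpha q^{n-1}+\beta$ with $0\leq\beta<q^{n-1}$. Then the grid $\F_q^n$ has
\[\delta(t,\ell)=n(q-1)+q(t-1)-\alpha-s_q(\beta).\]
\end{thm}

\begin{proof}
By Example~\ref{ex: Fq}, we have $E=\{1,q,\dots,q^{n-1}\}$. So $\sigma(t,\ell)\leq\rho_E(r)\leq\alpha+s_q(\beta)$, which is the lower bound for $\delta(t,\ell)$.

For the upper bound, put $t'=t-\alpha q^{n-1}=\ell+1+\beta$. The spectrum consists of the powers of $q$, so $\rho_S(\beta)=s_q(\beta)$. By Theorem~\ref{thm: P}, there is a polynomial $f$ of degree at most $n(q-1)+q(t'-1)-s_q(\beta)$, with multiplicity $\ell$ at the origin and at least $t'$ elsewhere on the grid. Now use the familiar covering by all the hyperplanes that miss the origin:
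\[P=\prod_{0\neq v\in\F_q^n}(1-v\cdot X).\]
This polynomial has degree $q^n-1$, value $1$ at the origin, and multiplicity $q^{n-1}$ at every other grid point. So $P^\alpha f$ has the required multiplicities, and its degree is at most $n(q-1)+q(t-1)-\alpha-s_q(\beta)$.
\end{proof}

We turn to the multiplicative grid $\mu_m^n$, punctured at $(1,\dots,1)$ and translated as in Example~\ref{ex: roots}. Let $H(\rho)$ be the number of pairs $(a,j)\in\N\times\{0,\dots,m-1\}^n$ with $ma+|j|\leq\rho$. Thus $H(1)=n+1$, while $H(2)$ is $\binom{n+1}2+2$ for $m=2$, and $\binom{n+2}2$ for $m\geq3$.

\begin{thm}\label{thm: mult}
In characteristic $0$, the grid $(\mu_m-1)^n$ has
\[\sigma(t,\ell)\leq\kappa(r)=\min\{\rho:H(\rho)>r\}.\]
Equality holds if $r<H(2)$, or if $\ell\geq\binom r2$.
\end{thm}

The case $m=2$, $\ell=0$ gives Theorem~\ref{thm: cube}, after rescaling.

\begin{proof}
Put $y_i(\tau;u)=1+\xi_i=(1+\tau u_i)^{1/m}$. Since $y_i^m=1+\tau u_i$, the space $V_\rho$ is spanned by the series $\tau^ay^j$, for the pairs counted by $H(\rho)$. The polynomials $1+\tau u_i$ are non-associate irreducibles of $K[\tau]$. So, by Kummer theory, the series $\tau^ay^j$ are linearly independent over $K$. In characteristic $0$, linearly independent power series have a non-zero Wronskian \cite{BD}. Denote their Wronskian with respect to $\tau$ by $W(\tau;u)\in F[u][[\tau]]$.

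We claim that $W(0;u)\neq0$. For a new indeterminate $z$, put $\tilde u_i=u_i/(1+zu_i)$. Then $y_i(z+\tau;u)=y_i(z;u)\,y_i(\tau;\tilde u)$. Replacing the factors $\tau^a$ by $(z+\tau)^a$ is a unitriangular change of basis. Hence $W(z;u)$ is $W(0;\tilde u)$ times a product of powers of the $y_i(z;u)$. If the polynomial $W(0;u)$ were zero, then $W$ would be zero. This proves the claim. It follows that the orders occurring in $V_\rho$ are exactly $0,1,\dots,H(\rho)-1$, which gives the formula for $\kappa(r)$.

By Theorem~\ref{thm: P}, it only remains to prove that $\sigma(t,\ell)\geq2$ when $r>n$. Write $(1+u)^{1/m}-1=\sum_{e\geq1}b_eu^e$, where every $b_e$ is non-zero, and put
\[\psi=u_1^\ell\sum_{a=0}^n\frac{(-1)^a\,e_a(u_1,\dots,u_n)}{b_{r-a}}.\]
Then $\psi$ has order $\ell$, and degree $\ell+n<t-1$. The part of degree $t-1$ in $\psi x_i$ is
\[u_1^\ell\sum_{a=0}^n(-1)^ae_a(u)\,u_i^{r-a}=u_1^\ell\,u_i^{r-n}\prod_{j=1}^n(u_i-u_j)=0.\]
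So Lemma~\ref{lem: G}(c) gives $\deg(G_\psi)\leq N+m(t-1)-2$.
\end{proof}

In all the exact results above, the saving equals $\kappa(r)$. One might hope that this is always so, at least for power grids. It is not.

\begin{ex}
Let $A=\{0,1,\tfrac12,-\tfrac13\}\subseteq\R$, and take $n=2$ and $r=4$. Here $\Pi_A=c(X-7X^3+6X^4)$, so $x_A=v+7v^3-6v^4+\cdots$ with $v=u/c$. Then $E=\{1,3\}$, and the orders occurring in $V_1$ are $0,1,3$. So $\kappa(4)=2$, and the saving is $2$ for all $\ell\geq6$.

Now let $\ell=0$, so that $t=5$ and $\psi(0)\neq0$. Substituting $(u_1,u_2)=(\tau,-\tau)$ turns $\psi\cdot(x_1+x_2)$ into a series of order exactly $4$. So $\psi x_1$ or $\psi x_2$ has a term of degree $4$. By Lemma~\ref{lem: G}(c), the saving is at most $1$, and it equals $1$ since $\rho_S(4)=1$.
\end{ex}

Thus, for an unsaturated grid and small $\ell$, special curves through the grid can matter as well as the generic one. In this range we do not know the saving in general. In particular, for the Boolean cube in characteristic $0$, our results do not determine $\delta(t)$ for all $t>\binom{n+1}2+2$.

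\end{document}
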